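\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathsf{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title{Triangulating Whitney Stratified Sets by Local Rules\\ at Constant Sampling Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth manifold, one local quantity, the reach, fixes a sampling density at which the topology can be recovered, however large the manifold is. For singular spaces, local homology has been used to locate the strata, but a sampling theorem of this uniform kind has been missing.

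We prove one for all Whitney stratified subsets of $\R^d$, with singularities of any depth. The reach is replaced by a modulus of regularity, which every compact Whitney stratified set has. For each modulus there is a constant $\eps_0$ and an $O(n\log n)$ algorithm that turns any $n$ points within Hausdorff distance $\eps_0$ of such a set into a linear-size simplicial complex ambient isotopic to it. The points carry no labels and need not be uniform. The algorithm is local: each part of the output depends only on the points within a fixed distance. Consequently, sets with a common modulus are topologically rigid under the Hausdorff distance, and the dimension and all local homology groups are recovered. Without a modulus, recovery is impossible even in the limit. The constant $\eps_0$ and a finite table used by the algorithm are obtained by compactness and are not explicit.
\end{abstract}

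\section{Introduction}

Much of geometric inference assumes that the data lie near a smooth manifold. Dey, Fan and Wang~\cite{DFW} showed that the dimension of such a manifold can be read from the local homology of a noisy, non-uniform sample. Their guarantee has two valuable features. The required density depends only on the reach, and the computation at a point uses only its neighbors. On a manifold, however, all points have the same local homology. The concept was brought into data analysis~\cite{BCEHM} for spaces that have boundaries, creases, junctions and pieces of different dimensions. Their reach is usually zero.

In this paper we show that both features survive for arbitrary Whitney stratified sets. We also show that local computations recover the whole topological type of the set and of its embedding.

\paragraph{Related work.}
For smooth manifolds, a sufficiently dense sample determines the homology~\cite{NSW}, a triangulation~\cite{AB,BG}, and a smooth interpolant~\cite{FIKLN}. The theory of Chazal, Cohen-Steiner and Lieutier~\cite{CCL} admits non-smooth sets. It recovers the topology of offsets, which forget both dimension and singularities.

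Bendich et al.~\cite{BCEHM} began the inference of local homology from samples of stratified spaces. Later work clusters points by strata~\cite{BWM}, uses Rips complexes~\cite{SW}, and weakens the conditions for recovering the local groups~\cite{Mil}. M\"ader and Waas~\cite{MW} approximate the stratified homotopy type for a class of Whitney stratified spaces with two strata. Aamari and Berenfeld~\cite{AaB} estimate unions of immersed manifolds at optimal rates, in a model where the topology is not identifiable. Reconstruction theorems are known for graphs~\cite{ACCGGM,BTW} and for certain embedded $2$-complexes~\cite{Bok}. When the strata are given, triangulations exist~\cite{Gor}, and piecewise smooth complexes in $\R^3$ can be meshed~\cite{CDR}.

\paragraph{Our results.}
We measure the regularity of a stratified set by a \emph{modulus} $\rho$. It records the scale at which smoothness and Whitney's conditions take effect at a given distance from the lower strata. Every compact Whitney stratified set has a modulus. This covers polyhedra, compact subanalytic sets with their cones and cusps, and images of these under diffeomorphisms. No analyticity or finiteness of description is assumed.

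Our main result is Theorem~\ref{thm:main}. Given $d$, $\rho$ and an accuracy $\delta$, there is an $\eps_0>0$ and an algorithm which converts every $\eps_0$-sample of every $X\subset\R^d$ with modulus $\rho$ into a simplicial complex $Y$. An ambient isotopy that moves points by at most $\delta$ carries $Y$ onto $X$. The threshold does not depend on the size of $X$ or on the number of its singularities, so a number of points linear in the size of $X$ suffices. The algorithm takes $O(n\log n)$ time, and each part of $Y$ depends only on the sample within distance $O(\delta)$. To our knowledge, this is the first uniform sampling theorem for the homeomorphism type of general singular spaces.

Section~\ref{sec:cons} derives a rigidity theorem, an exponential bound on the number of isotopy types, and an interpolation theorem for point sets that are only known to look stratified locally. It also proves that the modulus cannot be dropped.

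The main obstacle is that a sample shows the set but not its strata. A crease may flatten gradually until it is invisible, so models fitted to adjacent parts of the sample may have incompatible strata. We never try to reconcile them. From a local model we keep only the information that certain convex cells meet it in topological cones. We prove that this information remains true for the hidden set after most small perturbations of the cells, whatever its strata are.

Several ingredients have earlier sources. Perturbing an ambient triangulation is Whitney's method for manifolds~\cite{Whi,BKW}. Reading a space from a decomposition into cones goes back to McCrory~\cite{McC} and Edelsbrunner and Shah~\cite{ES}. The stretching argument in Proposition~\ref{prop:straight} is that of Brown and Kwun~\cite{Bro,Kwu}. Deriving stability from compactness is familiar from Riemannian finiteness theorems~\cite{GPW}.

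The result has limitations. The ambient dimension is fixed. We prove that $\eps_0$ and the finite table of the algorithm exist, but we neither bound the former nor compute the latter. For smooth manifolds, the methods cited above need less regularity and are far more practical.

\section{Preliminaries and Notations}

\paragraph{Stratified set and sample.}
A \emph{stratified set} $X$ is a chain of closed sets $\emptyset=X^{-1}\subseteq X^0\subseteq\dots\subseteq X^{d-1}\subset\R^d$ in which each \emph{stratum} $X^j\setminus X^{j-1}$ is empty or a $C^\infty$ submanifold of dimension $j$. We also write $X$ for the set $X^{d-1}$. A set with interior points can be treated as a subset of $\R^{d+1}$. The tangent space at $y\in X$ of the stratum through $y$ is $T_y$. The set is \emph{Whitney stratified} if all pairs of strata satisfy Whitney's conditions (a) and (b). Adding $\R^d\setminus X$ then gives a Whitney stratification of $\R^d$.

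An \emph{$\eps$-sample} of $X$ is a locally finite set within Hausdorff distance $\eps$ of $X$. A \emph{$\delta$-isotopy} is an isotopy of $\R^d$ that starts at the identity and keeps every point within $\delta$ of its initial position. The closed ball of radius $r$ about $z$ is $B_r(z)$, and $\dist(x,\emptyset)=\infty$.

\paragraph{Modulus.}
Let $\rho=(\rho_k)_{k\ge1}$ with $0<\rho_k\le 1/(2k)$. We say that $X$ has \emph{modulus} $\rho$ if the following hold for all $j,k$ and all $x\in X^j$ with $\dist(x,X^{j-1})>1/k$.
\begin{itemize}
\item[(M1)] In the cylinder $\{x+u+w: u\in T_x,\ w\perp T_x,\ |u|,|w|<\rho_k\}$, the set $X^j$ is the graph $w=f(u)$ of a function on $\{|u|<\rho_k\}$. It satisfies $|f(u)|\le|u|/2$, and its derivatives of orders $1,\dots,k+1$ are bounded by $1/\rho_k$.
\item[(M2)] If $y\in X$ and $|y-x|<\rho_k$, then $\dist(v,T_y)\le|v|/k$ for $v=y-x$ and for all $v\in T_x$.
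\end{itemize}
Condition (M2) implies Whitney's conditions. Conversely, let $X$ be compact and Whitney stratified. The points $x\in X^j$ with $\dist(x,X^{j-1})\ge1/k$ form a compact subset of a stratum, so (M1) and (M2) hold once $\rho_k$ is small enough. Thus $X$ has a modulus.

We fix $d$ and $\rho$, and write $\W$ for the class of all stratified sets, compact or not, with modulus $\rho$. It is invariant under translations.

\paragraph{Cells.}
A \emph{cell} $F$ is a compact convex polytope. Its interior $\inter F$ and boundary $\partial F$ are taken in its affine span $\aff F$. The linear space parallel to $\aff F$ is $D_F$, and $b_F$ is the average of the vertices. A \emph{partition} is a locally finite set of cells with disjoint interiors in which the boundary of each cell is a union of cells. The cells need not meet face to face.

We use two classical results; see \cite[Ch.~I, \S1 and Ch.~II, Thm.~5.2]{GWPL}.

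\begin{proposition}\label{prop:pull}
Let $V$ be a Whitney stratified subset of a manifold, and let $f$ be a smooth map from that manifold to a Whitney stratified $\R^d$. If the restriction of $f$ to each stratum $S$ of $V$ is transversal to each stratum $S'$ of $\R^d$, then the sets $S\cap f^{-1}(S')$ form a Whitney stratification of $V$.
\end{proposition}

\begin{proposition}[Thom's first isotopy lemma]\label{prop:thom}
Let $V$ be a locally closed Whitney stratified subset of a manifold, and $I$ an open interval. Let $f:V\to I$ be the restriction of a smooth function, proper, and a submersion on each stratum. For $t\in I$ there is a stratum-preserving homeomorphism $f^{-1}(t)\times I\to V$ over $I$ that is the identity on the fiber over $t$.
\end{proposition}

\paragraph{Overview of approach.}
Section~\ref{sec:conical} gives a condition on tangent spaces that forces a cell to meet $X$ in a cone, and shows that it is stable under limits. Section~\ref{sec:part} constructs partitions into such cells and shows that they determine $X$. In Section~\ref{sec:rules}, compactness of $\W$ yields finitely many rules for subdividing one simplex of a perturbed grid. The key step is that a rule made for one set also works for all sets near it, regardless of their strata. Section~\ref{sec:alg} makes the rules work on all simplices at once.

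\section{Limits of Stratified Sets and Conical Cells}\label{sec:conical}

\paragraph{Limits.}
We write $X_i\to Z$ if $\dist(x,X_i^j)\to\dist(x,Z^j)$ for all $x$ and $j$. This is a metrizable topology on $\W$. The following is proved in Appendix~\ref{app:compact}.

\begin{proposition}\label{prop:compact}
The space $\W$ is compact. If $X_i\to Z$ in $\W$ and $x\in Z^j\setminus Z^{j-1}$, then:
\begin{itemize}
\item[(a)] near $x$, the sets $X_i^j$ are eventually graphs that converge smoothly to $Z^j$;
\item[(b)] if $x_i\in X_i^j$ and $y_i\in X_i$ tend to $x$ and $T_{y_i}\to T$, then $T$ contains $T_x$ and every limit of the vectors $(y_i-x_i)/|y_i-x_i|$.
\end{itemize}
\end{proposition}

A cell $F$ is \emph{transversal} to $X$ if $T_y+D_G=\R^d$ for every face $G$ of $F$, including $F$, and every $y\in X\cap G$.

\begin{claim}\label{claim:lim}
Let $X_i\to Z$ in $\W$, let $F$ be transversal to $Z$, and put $D=D_F$. Then $F$ is transversal to $X_i$ for large $i$. Moreover, if $y_i\in X_i\cap F$ tend to $y\in Z^j\setminus Z^{j-1}$, then:
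\begin{itemize}
\item[(i)] every $v\in T_y\cap D$ is a limit of vectors $v_i\in T_{y_i}\cap D$;
\item[(ii)] if $c_i\in X_i^j\cap F$ also tend to $y$, then $\dist(y_i-c_i,\,T_{y_i}\cap D)=o(|y_i-c_i|)$.
\end{itemize}
\end{claim}
\begin{proof}
It suffices to argue along subsequences. Let $y_i\in X_i\cap G$ for a face $G$, with $y_i\to y$ and $T_{y_i}\to T$. By (b) we have $T\supseteq T_y$, so $T+D_G=\R^d$. Hence $T_{y_i}+D_G=\R^d$ for large $i$, which proves transversality. Since $T+D=\R^d$, we also have $T_{y_i}\cap D\to T\cap D$. By (b), this space contains $T_y\cap D$ and every limit of $(y_i-c_i)/|y_i-c_i|$. This gives (i) and (ii).
\end{proof}

\paragraph{Conical cells.}
Call $F$ \emph{occupied} if it meets $X$. For $c\in\inter F$, let $g(u)=\inf\{t>0: c+u/t\in F\}$ be the gauge of $F$ at $c$, defined on $D_F$. The cell $F$ is \emph{conical} for $X$ if it is transversal and either it is unoccupied, or it has an \emph{apex}. An apex is a point $c\in X\cap\inter F$ such that
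\begin{equation}\label{eq:con}
\text{for every } y\in X\cap F,\ y\ne c,\ \text{ some } v\in T_y\cap D_F \text{ satisfies }\ g(y-c-v)<\tfrac12\,g(y-c).
\end{equation}
This notion is affinely invariant.

\begin{proposition}\label{prop:open}
Let $X_i\to Z$ in $\W$, and let $A_i$ be affine maps of $\R^d$ tending to the identity. If $F$ is conical for $Z$, then for large $i$ the cell $A_i(F)$ is conical for $X_i$, and it meets $X_i$ exactly when $F$ meets $Z$.
\end{proposition}
\begin{proof}
Replace $X_i$ by $A_i^{-1}(X_i)$. This preserves convergence and properties (a) and (b), which are all that Claim~\ref{claim:lim} uses. If $F$ misses $Z$, it eventually misses $X_i$. Otherwise let $c\in Z^j\setminus Z^{j-1}$ be an apex. By (a) and transversality there are $c_i\in X_i^j\cap\inter F$ tending to $c$. Their gauges $g_i$ converge to $g$ uniformly on the unit sphere.

Suppose that $y_i\in X_i\cap F$ violates \eqref{eq:con} for $c_i$ along a subsequence, and that $y_i\to y$. If $y\ne c$, approximate the vector $v$ for $y$ by Claim~\ref{claim:lim}(i). The strict inequality then holds for large $i$. If $y=c$, Claim~\ref{claim:lim}(ii) gives $v_i\in T_{y_i}\cap D_F$ with $g_i(y_i-c_i-v_i)=o(g_i(y_i-c_i))$. Both cases are contradictions.
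\end{proof}

\paragraph{Straight cells.}
Call $F$ \emph{straight} for $X$ if it is unoccupied, or if a homeomorphism of $F$ that fixes $\partial F$ pointwise carries $X\cap F$ onto the cone over $X\cap\partial F$ from an interior point. The cone over the empty set is that point. The choice of the interior point is immaterial. Straightness depends only on the homeomorphism type of the pair $(F,X\cap F)$, because a homeomorphism between boundaries extends radially. In particular, it makes no reference to strata.

\begin{proposition}\label{prop:straight}
A cell that is conical for $X\in\W$ is straight for $X$.
\end{proposition}
\begin{proof}
We may assume that $F$ is occupied, so $\dim F>0$, and that its apex is $c=0$. The proof has three steps.

\emph{A collar.} By Proposition~\ref{prop:open}, the cell $tF$ is transversal to $X$ for $t$ in an open interval $I\ni1$. Stratify $\partial F\times I$ by the open faces of $F$, and apply Proposition~\ref{prop:pull} to the map $(y,t)\mapsto ty$. Transversality for each fixed $t$ makes the projection to $I$ a submersion on all the resulting strata. Apply Proposition~\ref{prop:thom} and reparametrize the part $t\le1$ of $I$. We obtain a \emph{collar}, by which we mean an open embedding
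\[
e:\partial F\times[0,\infty)\to F\setminus\{0\},\qquad e(y,0)=y,\qquad e^{-1}(X)=(X\cap\partial F)\times[0,\infty).
\]

\emph{Stretching.} Let $N$ be a neighborhood of $\partial F$ in $F$, and $U$ a neighborhood of $0$. We claim that some homeomorphism $r$ of $F$ preserves $X\cap F$, is the identity near $\partial F$ and near $0$, and satisfies $r(N)\supseteq F\setminus U$.

Choose $0<\eta<1/2$ with $\{1-2\eta\le g\le1\}\subseteq N$. Approximating $F$ by a smooth convex body gives a gauge $\tilde g$, smooth away from $0$, with $g\le\tilde g\le(1+\eta)g$. For $y$ and $v$ as in \eqref{eq:con}, convexity and homogeneity give
\[
d\tilde g_y(v)=\tilde g(y)-d\tilde g_y(y-v)\ \ge\ \tilde g(y)-\tilde g(y-v)\ >\ g(y)-\tfrac{1+\eta}{2}\,g(y)\ >\ 0 .
\]
For $y\notin X$ we have $d\tilde g_y(y)>0$. Thus $\tilde g$ is a proper stratified submersion from $\{0<\tilde g<1\}\subset\inter F$ to $(0,1)$, and Proposition~\ref{prop:thom} trivializes it. Choose $s\in(0,1)$ with $\{\tilde g\le s\}\subseteq U$. Take a homeomorphism of $(0,1)$ that is the identity near both ends and sends $1-\eta$ to $s$. Lift it through the trivialization and extend it by the identity. Since $N\supseteq F\cap\{\tilde g\ge1-\eta\}$, the result is the required $r$.

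\emph{Exhaustion.} Put $e_1=e$. Given a collar $e_n$, let $K=e_n(\partial F\times[0,n])$ and $K'=e_n(\partial F\times[0,n+1])$. Choose a neighborhood $U\subseteq B_{1/n}(0)$ of $0$ disjoint from $K'$. Stretching gives $r$ with $r(K')\supseteq F\setminus U$, equal to the identity on a neighborhood $N'$ of $\partial F$. Reparametrizing $[0,n+1]$ in the collar gives a homeomorphism $q$ of $F$ that preserves $X\cap F$, is the identity outside $K'$, and satisfies $q(K)\subseteq N'$.

Set $e_{n+1}=q^{-1}rq\,e_n$. This collar agrees with $e_n$ on $\partial F\times[0,n]$, and
\[
e_{n+1}(\partial F\times[0,n+1])=q^{-1}r(K')\supseteq F\setminus U.
\]
The maps $e_n$ therefore stabilize to a collar whose image is all of $F\setminus\{0\}$. Passing to one-point compactifications identifies $(F,X\cap F)$ with the cone over $(\partial F,X\cap\partial F)$, by a map that is the identity on $\partial F$.
\end{proof}

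\section{Partitions into Conical Cells}\label{sec:part}

\paragraph{Derived complex.}
Let $\mathcal K$ be a partition with union $|\mathcal K|$. Coning the boundary of each cell $F$ from $b_F$, in order of increasing dimension, triangulates $|\mathcal K|$. The simplices are $[b_{F_0},\dots,b_{F_k}]$ for chains $F_0\subsetneq\dots\subsetneq F_k$. If some cells are \emph{marked}, the \emph{derived complex} consists of the simplices whose chains contain only marked cells.

\begin{proposition}\label{prop:derived}
Suppose that every cell of $\mathcal K$ is straight for $X$, and mark the occupied cells. Then an isotopy of $|\mathcal K|$ that starts at the identity carries the derived complex $Y$ onto $X\cap|\mathcal K|$. It maps each cell to itself and fixes the unoccupied cells pointwise.
\end{proposition}
\begin{proof}
All cells inside an unoccupied cell $F$ are unoccupied, so $Y\cap F=\emptyset$, and we use the identity on $F$. If $F$ is occupied, then $Y\cap F$ is the cone from $b_F$ over $Y\cap\partial F$. By induction on dimension, an isotopy of $\partial F$ carries $Y\cap\partial F$ to $X\cap\partial F$. Extend it radially. By straightness, a homeomorphism of $F$ fixing $\partial F$ carries the cone over $X\cap\partial F$ to $X\cap F$. By Alexander's trick it is isotopic to the identity relative to $\partial F$. Composing the two isotopies at equal times extends the isotopy over $F$.
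\end{proof}

\paragraph{Existence.}
Let $\sigma$ be a simplex. A cell in $\sigma$ is \emph{rational} if its vertices have rational barycentric coordinates. Its \emph{height} is the largest denominator that occurs. We call $\sigma$ \emph{generic} for $X$ if every rational cell in $\sigma$ is transversal to $X$.

\begin{lemma}\label{lem:vor}
Let $\sigma$ be generic for $X\in\W$. Every rational cell $F\subseteq\sigma$ is a union of finitely many conical rational cells of the same dimension with disjoint interiors.
\end{lemma}
\begin{proof}
We prove this for cells with $F\cap X^{j-1}=\emptyset$ by downward induction on $j$. The case $j=0$ is the lemma. If $j=d$, then $F$ misses $X$ and is conical. Otherwise $M=F\cap X^j$ is a compact subset of one stratum, and we may assume it is not empty. Put $D=D_F$. We measure lengths by the Euclidean norm of barycentric coordinates, so that bisectors of rational points are rational.

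First we show that there is $\kappa\in(0,1]$ such that, for all small $r$, every point of $M$ is within $r$ of
\[
M_r=\{x\in M:\dist(x,\partial F)\ge\kappa r\}.
\]
Let $\ell_1,\ell_2,\dots$ be the signed distances to the facet hyperplanes of $F$, positive inside. Let $x\in M$, and let $G$ be the smallest face containing $x$. Transversality gives $D=(T_x\cap D)+D_G$. So some $v\in T_x\cap D$ equals $b_F-x$ modulo $D_G$, and then $d\ell_a(v)>0$ whenever $\ell_a(x)=0$. A partition of unity gives a vector field with this property at all points of $M$. It is defined near $M$ on the manifold $X^j\cap\aff F$, and we scale it to have speed at most $1$. By compactness there is $\kappa\in(0,1]$ such that, near $M$, we have $d\ell_a(v)\ge\kappa$ wherever $|\ell_a|\le\kappa$. Flowing for a small time $r$ therefore moves $M$ into $M_r$.

Let $C$ be a maximal $r$-separated subset of $M_r$, and $C'$ a maximal $r$-separated subset of $\{y\in F:\dist(y,M)\ge3r\}$. Every point of $M$ is within $2r$ of $C$, and every point of $F$ is within $5r$ of $C\cup C'$. Move each of these sites by less than $r/10$ to a rational point of $F$, and intersect the Voronoi cells of the moved sites with $F$. This cuts $F$ into rational cells of full dimension, which are transversal because $\sigma$ is generic.

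The cells that come from $C'$ miss $M$, so the induction hypothesis applies to them. The cell $V$ that comes from $c\in C$ lies between the balls of radii $\kappa r/4$ and $6r$ about $c$ in $\aff F$. Its gauge at $c$ therefore satisfies
\[
|u|/(6r)\le g(u)\le4|u|/(\kappa r).
\]
Apply Claim~\ref{claim:lim}(ii) to the constant sequence $X$ and use the compactness of $M$. For small $r$ we get $\dist(y-c,T_y\cap D)<\kappa|y-c|/48$ whenever $c\in M$, $y\in X\cap F$ and $0<|y-c|\le6r$. Hence \eqref{eq:con} holds, and $V$ is conical with apex $c$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $\sigma$ be generic for $X\in\W$, and let $\mathcal P$ be a finite set of rational cells in $\sigma$. Their union has a finite partition into conical rational cells in which each member of $\mathcal P$ is a union of cells.
\end{proposition}
\begin{proof}
We use induction on the largest dimension $k$ of a member. Cut by the arrangement of the rational hyperplanes that define the members. We may thus assume that $\mathcal P$ is a polytopal complex. Subdivide its $k$-dimensional cells by Lemma~\ref{lem:vor}, and keep the resulting $k$-dimensional cells. Apply the induction hypothesis to their facets together with the members of $\mathcal P$ of lower dimension. The union of the latter sets misses the interiors of the kept cells, so the two families together form the required partition.
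\end{proof}

\section{Local Rules and their Stability}\label{sec:rules}

\paragraph{A perturbed grid.}
Fix $\delta>0$ and put $h=\delta/(3\sqrt d)$. Let $\mathcal T$ be the Freudenthal triangulation of $\R^d$ with vertex set $h\Z^d$. Its simplices lie in lattice cubes, and there are finitely many up to translation by $h\Z^d$. We make all choices below compatibly with these translations. Let $\Delta$ be the number of simplices of all dimensions at a vertex, and put
\[
p=(2\Delta)^{-(d+2)} .
\]

A \emph{placement} $\omega$ assigns to each vertex a displacement in the cube $\Omega=[0,\beta h]^d$. We choose $\beta=\beta(d)\le1$ so small that the piecewise affine extension of any placement is $\frac12$-Lipschitz. Adding this extension to the identity gives a homeomorphism $H_\omega$ of $\R^d$. For a cell $F$ in a simplex $\sigma\in\mathcal T$, write $F_\omega=H_\omega(F)$. It depends only on the displacements of the vertices of $\sigma$, which range over a cube $\Omega_\sigma$. A \emph{box of depth $m$} in $\Omega_\sigma$ is a product of closed dyadic subcubes of $\Omega$ of side $2^{-m}\beta h$.

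For each $X\in\W$, the simplex $\sigma_\omega$ is generic for almost every $\omega\in\Omega_\sigma$. Indeed, there are countably many rational cells. Displacing all vertices by a common vector translates each of them, and by Sard's theorem almost every translate of a flat is transversal to all strata. Fubini's theorem gives the assertion.

Let $B_\sigma$ be the closed ball of radius $2h\sqrt d$ about a vertex of $\sigma$. It contains every $\sigma_\omega$. For closed sets $A,A'$ define the pseudometric
\[
\|A-A'\|_\sigma=\max_{x\in B_\sigma}\big|\min\{h,\dist(x,A)\}-\min\{h,\dist(x,A')\}\big| .
\]
It is continuous on $\W\times\W$ and is at most the Hausdorff distance. It vanishes only if $A\cap B_\sigma=A'\cap B_\sigma$.

\paragraph{Schemes.}
We will choose integers $1=N_d\le N_{d-1}\le\dots\le N_{-1}$. A \emph{scheme} for a $k$-simplex $\sigma\in\mathcal T$ is a set of rational cells in $\sigma$, some of them marked, such that:
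\begin{itemize}
\item the cells have height at most $N_{k-1}$, and their interiors partition $\inter\sigma$;
\item $F\cap\inter\sigma$ is a union of these interiors whenever $F$ belongs to the scheme or is a rational cell in $\sigma$ of height at most $N_k$.
\end{itemize}
The heights allow schemes to be chosen independently of each other.

\begin{claim}\label{claim:fit}
If a scheme is chosen for each simplex of a subcomplex of $\mathcal T$, then their cells together form a partition.
\end{claim}
\begin{proof}
Let $F$ belong to the scheme of a $k$-simplex $\sigma$, and let $\tau$ be a proper face of $\sigma$. Then $F\cap\tau$ is empty or a face of $F$, so its height is at most $N_{k-1}\le N_{\dim\tau}$. Hence $F\cap\inter\tau$ is a union of interiors of cells, and so is $F\cap\inter\sigma$. Thus $\partial F$ is a union of interiors of cells. Being closed, it is a union of cells.
\end{proof}

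A scheme is \emph{conical} for $X$ at $\omega$ if, for each of its cells $F$, the cell $F_\omega$ is conical for $X$ and is occupied exactly when $F$ is marked. It is \emph{correct} for $X$ at $\omega$ if the same holds with ``straight'' in place of ``conical''. A \emph{rule} for $\sigma$ assigns schemes to at least a fraction $1-p$ of the boxes of depth $m$ in $\Omega_\sigma$.

\begin{proposition}\label{prop:rules}
The integers $N_k$ and $m$ can be chosen so that, for each $\sigma\in\mathcal T$, the space $\W$ is covered by finitely many compact sets $K_a$, each with a rule $R_a$ that has the following property. For every box $O$ on which $R_a$ is defined, the scheme $R_a(O)$ is conical for every $Z\in K_a$ at every $\omega\in O$.
\end{proposition}
\begin{proof}
We treat $k=d,d-1,\dots,0$ in turn. Suppose that $N_k$ has been chosen and $\dim\sigma=k$. For the moment we put no upper bound on heights.

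Fix $Z\in\W$. If $\sigma_\omega$ is generic for $Z$, apply Proposition~\ref{prop:exist} to all rational cells of height at most $N_k$ in it. Discard the cells that lie in its boundary, and mark the occupied ones. This gives a scheme that is conical for $Z$ at $\omega$.

By Proposition~\ref{prop:open}, the pairs in $\W\times\Omega_\sigma$ at which a given scheme is conical form an open set. Almost every $\omega$ is generic for $Z$. So there are finitely many boxes with disjoint interiors that cover a fraction $1-p$ of $\Omega_\sigma$, each with a scheme that is conical for $Z$ on the whole box. Boxes are compact, so the same schemes serve all members of a closed neighborhood of $Z$. Finitely many of these neighborhoods cover $\W$.

Let $N_{k-1}\ge N_k$ bound all heights used for the finitely many types of $k$-simplices. After the last round, subdivide all boxes to a common depth $m$.
\end{proof}

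A sample cannot tell us which $K_a$ contains the hidden set, since that depends on its strata. The next result shows that we do not need to know.

\begin{proposition}\label{prop:stable}
There is $\gamma\in(0,h]$ with the following property. Let $\sigma\in\mathcal T$, $X\in\W$ and $Z\in K_a$ satisfy $\|X-Z\|_\sigma\le\gamma$, and let $R_a$ be defined on the box $O$. Then $R_a(O)$ is correct for $X$ at all $\omega\in O$ outside a closed set of relative measure at most $p$.
\end{proposition}
\begin{proof}
Suppose not. There are finitely many choices of $\sigma$, $a$ and $O$ up to translation. So for one of them there are $X_i\in\W$ and $Z_i\in K_a$ with $\|X_i-Z_i\|_\sigma\to0$ for which the conclusion fails. By compactness we may assume that $X_i\to Z'\in\W$ and $Z_i\to Z\in K_a$. The sets $Z$ and $Z'$ have the same points in $B_\sigma$, although their strata may differ.

Fix $\omega\in O$ such that $\sigma_\omega$ is generic for $Z'$. By Proposition~\ref{prop:exist}, there is a finite partition $\mathcal E$ of $\sigma$ into rational cells that are conical for $Z'$ when placed by $\omega$, and in which each cell of $R_a(O)$ is a union of cells. By Proposition~\ref{prop:open}, there are a neighborhood $W$ of $\omega$ in $O$ and an index $i_0$ such that the following holds for $\omega'\in W$ and $i\ge i_0$: the cells of $\mathcal E$ placed by $\omega'$ are conical for $X_i$, and the same ones are occupied.

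Let $F$ be a cell of $R_a(O)$, and let $Y_F$ be the derived complex of the cells of $\mathcal E$ in $F$, with these occupied cells marked. Propositions~\ref{prop:straight} and~\ref{prop:derived}, applied to $X_i$ and to $Z'$, give homeomorphisms of pairs
\[
(F_{\omega'},\,X_i\cap F_{\omega'})\ \cong\ (F,\,Y_F)\ \cong\ (F_\omega,\,Z'\cap F_\omega)\ =\ (F_\omega,\,Z\cap F_\omega).
\]
Since $Z\in K_a$, the cell $F_\omega$ is conical for $Z$, hence straight, and it is occupied exactly when $F$ is marked. Both conclusions are topological, so they hold for $F_{\omega'}$ and $X_i$ as well. Thus $R_a(O)$ is correct for $X_i$ throughout $W$ when $i\ge i_0$.

Almost every $\omega\in O$ has such a neighborhood. Finitely many of them cover more than a fraction $1-p$ of $O$. The conclusion therefore holds for all large $i$, which is a contradiction.
\end{proof}

\section{Assembling the Rules}\label{sec:alg}

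Each rule fails with small probability, and each vertex affects few simplices. The following greedy form of the local lemma~\cite{EL} lets us avoid all failures at once.

\begin{lemma}\label{lem:greedy}
Give the vertices of a subcomplex of $\mathcal T$ independent random variables. For each simplex, let a bad event of probability at most $p$ be determined by the variables at its vertices. Then the variables can be fixed one at a time, in any order, so that no bad event occurs. Each choice looks only at the simplices containing the current vertex.
\end{lemma}
\begin{proof}
Consider an event that involves the current variable. By Markov's inequality, a random value multiplies its conditional probability by more than $2\Delta$ with probability at most $1/(2\Delta)$. At most $\Delta$ events are involved, so some value does this to none of them. Choose such a value. Each event is affected at most $d+1$ times, so its final conditional probability is at most $p(2\Delta)^{d+1}<1$. That probability is $0$ or $1$.
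\end{proof}

\paragraph{The table.}
Put $\eps_0=\gamma/4$, and choose an integer $L$ with $h\sqrt d/L\le\gamma/4$. A \emph{view} of $\sigma$ is a set of points of the fine lattice $(h/L)\Z^d$ within distance $h$ of $B_\sigma$. To each view $\Pi_\sigma$ assign a rule $R_a$ such that $\|\Pi_\sigma-Z\|_\sigma\le\gamma/2$ for some $Z\in K_a$. If there is no such $a$, assign any of the rules. Up to translation there are finitely many views. So this is a finite table, and it depends only on $d$, $\rho$ and $\delta$.

\paragraph{Algorithm.}
Given a point set $P$, proceed as follows.
\begin{enumerate}
\item Round $P$ to a subset $\Pi$ of the fine lattice. Let $\mathcal T_P$ consist of the $d$-simplices of $\mathcal T$ with a vertex within $3h\sqrt d$ of $\Pi$, together with their faces.
\item For each $\sigma\in\mathcal T_P$, look up the rule for the view formed by the points of $\Pi$ within $h$ of $B_\sigma$.
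\item Choose for each vertex a dyadic subcube of $\Omega$ of depth $m$, so that the rule of every simplex is defined on the resulting box. Lemma~\ref{lem:greedy} does this. Process the vertices in $2^d$ rounds, according to their lattice coordinates modulo $2$.
\item Let $\mathcal K$ be the marked partition formed by the selected schemes, and let $\omega^0$ displace each vertex to the center of its subcube. Output the image $Y$ under $H_{\omega^0}$ of the derived complex of $\mathcal K$.
\end{enumerate}
We count arithmetic operations, including rounding, at unit cost. We can now prove the main result.

\begin{theorem}\label{thm:main}
For every dimension $d$, modulus $\rho$ and $\delta>0$, there are $\eps_0>0$ and an algorithm with the following properties.
\begin{itemize}
\item[(i)] If $X\subset\R^d$ has modulus $\rho$ and $P$ is any $\eps_0$-sample of $X$, then the output is a geometric simplicial complex $Y$, and a $\delta$-isotopy of $\R^d$ carries $Y$ onto $X$.
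\item[(ii)] For every $z$, the set $Y\cap B_{3\delta}(z)$ depends only on $P\cap B_{C\delta}(z)$, where $C=C(d)$.
\item[(iii)] If $P$ has $n$ points, the running time is $O(n\log n)$. The complex $Y$ has bounded degree and $O(N)$ simplices, where $N$ is the number of balls of radius $\delta$ needed to cover $X$.
\end{itemize}
The implied constants depend only on $d$, $\rho$ and $\delta$.
\end{theorem}
\begin{proof}
The Hausdorff distance between $\Pi$ and $X$ is at most $\gamma/2$. So every view satisfies $\|\Pi_\sigma-X\|_\sigma\le\gamma/2$, and $X$ lies in some $K_a$. Hence the rule found in Step 2 belongs to a set $K_a$ with a member $Z$ such that $\|\Pi_\sigma-Z\|_\sigma\le\gamma/2$. It follows that $\|X-Z\|_\sigma\le\gamma$.

Now let each displacement be uniformly distributed in the subcube chosen in Step 3. By Proposition~\ref{prop:stable}, the scheme of each simplex is correct for $X$ outside an event of probability at most $p$. A second application of Lemma~\ref{lem:greedy} gives a placement $\omega$ at which all schemes are correct for $X$. The algorithm does not need to find this placement. We set $\omega=\omega^0=0$ at the vertices outside $\mathcal T_P$.

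Linear interpolation from $\omega^0$ to $\omega$ gives an isotopy of $\R^d$ that moves points by at most $h\sqrt d$. It carries $Y$ to the derived complex of the partition $H_\omega(\mathcal K)$. Proposition~\ref{prop:derived} gives an isotopy of $H_\omega(|\mathcal K|)$ that carries this complex onto $X\cap H_\omega(|\mathcal K|)$. It preserves cells, which have diameter at most $2h\sqrt d$.

If $\sigma\in\mathcal T$ and $\sigma_\omega$ meets $X$, then the vertices of $\sigma$ are within $3h\sqrt d$ of $\Pi$. So all $d$-simplices containing $\sigma$ belong to $\mathcal T_P$. Thus $X\subseteq H_\omega(|\mathcal K|)$, and the cells on the frontier of this set are unoccupied. The second isotopy fixes them and extends to $\R^d$ by the identity. The total displacement is at most $3h\sqrt d=\delta$, which proves (i).

Two vertices in the same round of Step 3 share no simplex. Each choice depends only on the views of the incident simplices and on earlier choices at adjacent vertices; ties are broken by a fixed order. A chain of dependence thus has at most $2^d$ steps, each of length $O(h\sqrt d)$. This proves (ii).

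Each sample point contributes to a bounded number of views, which are assembled by sorting. All other work takes constant time per simplex. There are $O(N)$ simplices in $\mathcal T_P$, and at most $O(n)$. Each scheme has bounded size. This proves (iii).
\end{proof}

\section{Consequences and Limits}\label{sec:cons}

\paragraph{Local homology and dimension.}
Let $\Phi$ be the final map of the isotopy in Theorem~\ref{thm:main}. Every point of $X$ is $\Phi(y)$ for some $y\in Y$, with $|\Phi(y)-y|\le\delta$, and
\[
\HH(X,X-\Phi(y))\cong\HH(Y,Y-y).
\]
Since $Y$ has bounded degree, all these groups and all local dimensions are computed in linear time. Any other topological invariant of $X$ or of its embedding can likewise be read from $Y$. For instance, the algorithm of Nanda~\cite{Nan} applied to $Y$ gives the canonical cohomological stratification of $X$, up to $\Phi$.

Suppose that all dilates $\lambda X$, $\lambda\ge1$, have a common modulus. This is the case for closed submanifolds, and for finite polyhedra with $\rho_k=c/k$ for a small $c$. Take $\delta=1$, and apply the theorem after scaling by $\eps_0/\eps$. Every $\eps$-sample with $\eps\le\eps_0$ then gives an $(\eps/\eps_0)$-isotopy. So in these cases the error is proportional to the noise.

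\paragraph{Rigidity and counting.}
\begin{corollary}
Two members of $\W$ at Hausdorff distance at most $\eps_0/2$ are related by a $2\delta$-isotopy. The connected members of $\W$ that can be covered by $N$ unit balls fall into $2^{O(N)}$ ambient isotopy classes.
\end{corollary}
\begin{proof}
An $(\eps_0/2)$-sample of the first set is an $\eps_0$-sample of both, so both are isotopic to the same output. For the count, take a grid of closed cubes of diameter $\eps_0/2$. Sets that meet the same cubes are isotopic. A connected set meets a connected family of $O(N)$ cubes, and there are $2^{O(N)}$ such families up to translation.
\end{proof}

\paragraph{Interpolation.}
Because the algorithm is local, it does not need a global hidden set. The following is a topological analogue, for singular spaces, of the interpolation theorem in~\cite{FIKLN}.

\begin{corollary}
Let $P$ be finite and $R=(C+1)\delta$. Suppose that for each $z\in P$ there is $X_z\in\W$ such that every point of $P\cap B_R(z)$ is within $\eps_0$ of $X_z$, and every point of $X_z\cap B_R(z)$ is within $\eps_0$ of $P$. Then the output $Y$ is within Hausdorff distance $2\delta$ of $P$, and each point of $Y$ has a neighborhood homeomorphic to an open subset of some $X_z$. In particular, if all $X_z$ are manifolds of one dimension, then so is $Y$.
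\end{corollary}
\begin{proof}
Note that $\eps_0<\delta$. Add to $P\cap B_R(z)$ a locally finite $\eps_0$-dense subset of $X_z\setminus B_{R-\eps_0}(z)$. This gives an $\eps_0$-sample of $X_z$ that agrees with $P$ on $B_{C\delta}(z)$. By Theorem~\ref{thm:main}, its output $Y_z$ is $\delta$-isotopic to $X_z$ and agrees with $Y$ on $B_{3\delta}(z)$. Hence $z$ is within $2\delta$ of $Y$. Conversely, by the definition of $\mathcal T_P$, each point of $Y$ is within $2\delta$ of some $z\in P$. Near that point $Y$ coincides with $Y_z$.
\end{proof}

\paragraph{The hypotheses are needed.}
Without a modulus there is no uniform threshold. In fact no single method succeeds even with a threshold that depends on the set.

\begin{proposition}
There is no function $A(P,\eps)$ with the following property: for each compact Whitney stratified $X\subset\R^2$ and all small enough $\eps$, the value $A(P,\eps)$ is homeomorphic to $X$ for every $\eps$-sample $P$ of $X$.
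\end{proposition}
\begin{proof}
Suppose that $A$ exists. For a smooth $f:[0,1]\to[0,\infty)$, let $X_f$ be the union of $[0,1]\times\{0\}$ and the graph of $f$. Let $\varphi_k\ge0$ be smooth with zero set $[0,2^{-k}]$. For positive weights $t_l$, put $f_k=\sum_{l=1}^{k}t_l\varphi_l$. Then $X_{f_k}$ is a tripod, that is, three arcs with a common endpoint.

We choose the weights inductively, starting with $t_1=1$. Given $f_k$, choose $\eps_k\le1/k$ and an $(\eps_k/2)$-sample $P_k$ of $X_{f_k}$ such that $A(P_k,\eps_k)$ is a tripod. Then choose $t_{k+1}>0$ so that $t_{k+1}\varphi_{k+1}$ has $C^{k+1}$ norm at most $2^{-k-1}\min_{l\le k}\eps_l$.

The limit $f$ is smooth and vanishes only at $0$, so $X_f$ is an arc. All these sets are finite unions of smooth compact arcs that meet only at endpoints, so they are Whitney stratified. Since $|f-f_k|\le\eps_k/2$, each $P_k$ is an $\eps_k$-sample of $X_f$. Thus $A$ is wrong about $X_f$ for arbitrarily small $\eps$.
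\end{proof}

The center of a tripod has first local homology of rank two, which occurs at no point of an arc. So the same argument shows that local homology cannot be inferred without a modulus.

Smoothness of the strata cannot be replaced by bounds on bi-Lipschitz charts either. In every dimension at least five there are closed manifolds that are not homeomorphic to any simplicial complex~\cite{Man}. They have Lipschitz structures~\cite{Sul} and bi-Lipschitz embeddings in Euclidean space~\cite{LV}.

\section{Conclusions}
We have shown that a Whitney stratified set can be triangulated from a noisy, unlabelled sample by local rules, at a density that depends only on a local modulus. The strata never have to be identified, because the only information taken from a local model is topological.

The main open problem is to make the theorem quantitative. This requires an effective version of Proposition~\ref{prop:stable}, and an explicit test in place of the table. We have not implemented the method. It would also be valuable to remove the dependence on the ambient dimension, and to let the density vary with a local feature size.

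\appendix
\section{Proof of Proposition~\ref{prop:compact}}\label{app:compact}

The functions $\dist(\cdot,X^j)$ are $1$-Lipschitz or identically infinite. By the Arzel\`a--Ascoli theorem, every sequence in $\W$ has a subsequence $X_i$ along which they converge to the distance functions of a chain of closed sets $Z^0\subseteq\dots\subseteq Z^{d-1}$. We show that any such limit lies in $\W$ and satisfies (a) and (b).

Let $x\in Z^j$ with $\dist(x,Z^{j-1})>1/k$, and choose $x_i\in X_i^j$ tending to $x$. For large $i$ we have $\dist(x_i,X_i^{j-1})>1/k$, so (M1) and (M2) apply at $x_i$. Along a subsequence the spaces $T_{x_i}$ converge, and the functions in (M1) converge in $C^k$ on compact sets. The bound $|f(u)|\le|u|/2$ keeps the graphs away from the boundary $|w|=\rho_k$. Hence, inside the limit cylinder, $Z^j$ is exactly the limit graph. That graph is determined by $Z^j$, so the whole sequence converges.

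Each point of $Z^j\setminus Z^{j-1}$ satisfies the hypothesis for all large $k$. Therefore $Z^j\setminus Z^{j-1}$ is a $C^\infty$ manifold of dimension $j$, and the convergence is $C^\infty$ near each of its points. This proves (a), and it shows that the bounds in (M1) pass to $Z$.

By (a), every point of $Z$ is a limit of points of $X_i$ in strata of the same dimension, and the tangent spaces converge as well. In (M2) the hypotheses are strict inequalities and the conclusion is a non-strict one, so (M2) passes to $Z$. Thus $Z\in\W$.

Finally, let $x_i$ and $y_i$ be as in (b). For every large $k$, condition (M2) applies to the pair $x_i,y_i$ once $i$ is large. Also $T_{x_i}\to T_x$ by (a). So every unit vector of $T_x$, and every limit of the unit secants, is within $1/k$ of $T$. Letting $k\to\infty$ proves (b). \qed

\end{document}
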